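# Local integrability of $p$-adic characters by compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsai recently derived Harish-Chandra's local integrability theorem from local character expansions, using the Weyl integration formula and Shalika germs. We prove the same theorem under the same hypotheses with neither tool. If the relevant integral diverged, its normalized truncations would accumulate at a positive invariant measure on the nilpotent cone. That measure would shrink under dilation faster than any nilpotent orbital measure does, which is impossible.

## 1. Introduction

### The theorem

Let $F$ be a non-archimedean local field with uniformizer $\varpi$ and $|\varpi|=q^{-1}$. Let $G$ be the group of $F$-points of a possibly disconnected reductive group. Let $\Theta_\pi$ be the character of a finitely generated admissible complex representation of $G$.

Throughout, $H$ denotes the centralizer of a semisimple element of $G$, and $\mathfrak h$ its Lie algebra. For a nilpotent orbit $\mathcal O\subset\mathfrak h^*$, we write $\mu_{\mathcal O}$ for the orbital integral and $\hat\mu_{\mathcal O}$ for its Fourier transform, a distribution on $\mathfrak h$.

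We work under the hypotheses of [T, §4].

**(A)** The characteristic of $F$ is zero or does not divide the order of the absolute Weyl group. Of the structural properties listed under this hypothesis in [T], we use the following.

- Orbits are separable, and Jordan decompositions exist over $F$.
- The regular semisimple sets are Zariski open and dense.
- $\mathfrak h\cong\mathfrak h^*$ equivariantly, and $\mathfrak h=\mathfrak z\oplus\mathfrak h^{\rm der}$, where $\mathfrak z$ is the centre.
- For semisimple $X\in\mathfrak h$, the group $Z_H(X)$ is again the centralizer of a semisimple element of $G$.

**(B)** Each $H$ has an equivariant analytic isomorphism $\exp$ from an invariant neighbourhood of $0\in\mathfrak h$ onto one of $1\in H$, with identity differential at $0$.

Let $T$ be an invariant distribution on $G$ (resp. $\mathfrak h$). Let $x$ be a semisimple point, $M$ its centralizer, and $\mathfrak m^\perp$ the $M$-invariant complement of $\mathfrak m=\operatorname{Lie}M$. We say that $T$ has a *local expansion at $x$* if there are lattices $\Lambda\subset\mathfrak m$ and $\Lambda'\subset\mathfrak m^\perp$ such that
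$$c(Y,Y')=\operatorname{Ad}(\exp Y')(x\exp Y),\qquad\text{resp.}\quad c(Y,Y')=\operatorname{Ad}(\exp Y')(x+Y),$$
is an open analytic embedding of $\Lambda\times\Lambda'$, and
$$c^*T=\hat\delta|_\Lambda\otimes dY'$$
for some $M$-invariant distribution $\delta$ supported on the nilpotent cone of $\mathfrak m^*$.

**(C)** $\Theta_\pi$ has a local expansion at every semisimple point.

**(D)** So does every $\hat\mu_{\mathcal O}$, for every $H$.

These expansions are identities of distributions and assert nothing about integrability. In characteristic zero they are theorems of Howe and Harish-Chandra [Ho, HC], whose proofs do not depend on local integrability (see [VW] and [T, Remark 4.2]).

**Theorem 1.** *Assume (A)–(D). Let $T$ be $\Theta_\pi$ on $G$, or $\hat\mu_{\mathcal O}$ on $\mathfrak h$. Then:*

1. *On the regular semisimple set, $T$ is given by an invariant locally constant function.*
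2. *This function is locally integrable on all of $G$, resp. $\mathfrak h$.*
3. *It represents $T$ on all of $G$, resp. $\mathfrak h$.*

This is the full main theorem of [T], namely assertions (I)–(III) and (i)–(iii) there.

### Previous work

In characteristic zero the theorem is due to Harish-Chandra [HC], and to Clozel [C] for disconnected groups. Kottwitz [K] gives an account of the Lie algebra case. Cluckers, Gordon and Halupczok [CGH] obtained integrability results in large positive characteristic. Cuspidal characters of $\mathrm{GL}_n$ are treated in every characteristic, by other methods, in [AAGKS]. Integrability exponents greater than $1$ are studied in [GGH].

The simplest proof of Theorem 1 known to me is Tsai's [T]. After semisimple descent, the essential point is absolute convergence near the nilpotent cone. Tsai proves this in his Steps 6 and 7, using:

- the finiteness of the number of conjugacy classes of maximal tori;
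- the Weyl integration formula and regular semisimple orbital integrals, to move the problem to Cartan subalgebras;
- Shalika's germ expansion;
- the homogeneity of the germs and of the Weyl discriminant;
- an interpolation lemma, to separate the homogeneous terms before summing them.

### What is new

All five ingredients are replaced by Lemma 2 below. Its proof is a diagonal subsequence argument followed by one inequality. No new outside result is needed: the inputs to our proof are a proper subset of the inputs to [T].

The descent goes back to Harish-Chandra, and the eigenvalue comparison ending Corollary 3 is that of [T, Steps 8 and 9]. Both are written out here. The device of normalizing a divergent measure so that it concentrates on a boundary is borrowed from Patterson's work on limit sets [Pa].

Section 2 contains the whole proof. Section 3 is optional. It shows that (D) is unnecessary for the assertions about $\Theta_\pi$, and it recovers Tsai's refinements on $L^\alpha$ and on other coefficient fields.

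### Two standard facts

Both facts hold under (A) and are also used in [T, Steps 2, 3, 8 and 9].

**(F1)** Every element of $G$ or $\mathfrak h$ has conjugates arbitrarily close to its semisimple part. In particular, a nilpotent element has conjugates arbitrarily close to $0$.

**(F2)** There are finitely many nilpotent $H$-orbits in $\mathfrak h\cong\mathfrak h^*$. Each $\mu_{\mathcal O}$ is a positive Radon measure on the ambient space, carried by $\mathcal O$, and
$$\mu_{\mathcal O}(\varpi^2E)=q^{-\dim\mathcal O}\mu_{\mathcal O}(E)$$
for Borel sets $E$. These measures span the invariant distributions supported on the nilpotent cone.

See [R], [HC] and [K, §17] in characteristic zero. In positive characteristic see [Pr] and [M], in particular [M, Theorems 40 and 45].

## 2. The proof

Put $V=\mathfrak h^{\rm der}$ and $n=\dim V$. Let $N\subset V$ be the nilpotent cone, and let $d$ be the largest dimension of an orbit in $N$. In the lemma and corollary we assume $V\ne0$. Then $N$ is a proper subvariety, so it has Haar measure zero and
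$$d<n.$$

Let $\rho(X)$ be the largest absolute value of an eigenvalue of $\operatorname{ad}X$. The function $\rho$ on $V$ is continuous and invariant, satisfies $\rho(tX)=|t|\rho(X)$, and vanishes exactly on $N$.

We regard a distribution as a finitely additive function on compact open sets. A distribution or measure $T$ has *ratio* $\theta$ if $T(\varpi^2E)=\theta\,T(E)$ for all $E$.

**Lemma 2.** *Let $\nu$ be a positive $H$-invariant Radon measure on $V\setminus N$ of ratio $\theta$, where $0<\theta<q^{-d}$. Then $\nu(L\setminus N)<\infty$ for every lattice $L\subset V$.*

*Proof.* The truncations $\nu_k(E)=\nu(E\cap\{\rho\ge 1/k\})$ are invariant Radon measures on all of $V$. Since multiplication by $\varpi^2$ decreases $\rho$,
$$\nu_k(\varpi^2L)\le\theta\,\nu_k(L).\tag{1}$$
Suppose that $\nu(L\setminus N)=\infty$. Then $\nu_k(L)\to\infty$.

Let $E\subset V$ be compact and open. By (F1), finitely many conjugates of $L$ cover $E\cap N$. The part of $E$ left uncovered is a compact subset of $V\setminus N$. Hence
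$$\nu_k(E)\le a_E\,\nu_k(L)+b_E$$
with constants independent of $k$, and with $a_E=0$ if $E\cap N=\emptyset$.

There are only countably many compact open sets. So along a subsequence the limit
$$\mu(E)=\lim_k\frac{\nu_k(E)}{\nu_k(L)}$$
exists for every such $E$. It is a positive invariant distribution, hence a Radon measure. It is supported on $N$, and $\mu(L)=1$.

By (F2), $\mu=\sum c_{\mathcal O}\mu_{\mathcal O}$. Each $c_{\mathcal O}$ is nonnegative, because $c_{\mathcal O}\mu_{\mathcal O}$ is the restriction of $\mu$ to $\mathcal O$. Now (1) gives
$$\theta\ \ge\ \mu(\varpi^2L)\ =\ \sum_{\mathcal O}c_{\mathcal O}\,q^{-\dim\mathcal O}\mu_{\mathcal O}(L)\ \ge\ q^{-d}\mu(L)\ =\ q^{-d},$$
a contradiction. ∎

**Corollary 3.** *Let $S$ be an invariant distribution on $V$ of ratio $\theta$, where $0<\theta<q^{-d}$. If $S|_{V\setminus N}$ is given by a function $J\in L^1_{\rm loc}(V\setminus N)$, then $J\in L^1_{\rm loc}(V)$ and $S=J\,dX$ on $V$.*

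*Proof.* The measure $|J|\,dX$ is the total variation of $S|_{V\setminus N}$, so it is invariant and has ratio $\theta$. By Lemma 2, $J\in L^1_{\rm loc}(V)$.

The difference $S-J\,dX$ is invariant, is supported on $N$, and has ratio $\theta$. By (F2), the eigenvalues of dilation on invariant distributions supported on $N$ are the numbers $q^{-\dim\mathcal O}$. All of them exceed $\theta$, so the difference is zero. ∎

*Proof of Theorem 1.* Call a distribution *integrable at $x$* if it is given by an $L^1$ function near $x$. If this holds at every point of an open set, the local functions agree almost everywhere on overlaps and define one locally integrable function there. The property is unchanged by analytic changes of coordinates, whose Jacobians have locally constant absolute value. By Fubini's theorem, it is also unchanged by adding or removing a Haar measure as a tensor factor.

For an invariant distribution $T$, the set of points at which $T$ is integrable is open and invariant. By (F1), it contains $x$ whenever it contains the semisimple part $x_s$. Together with (F2), this gives:

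> $(*)$ If $T$ has a local expansion at $x_s$, and all the distributions $\hat\mu_{\mathcal O'}$ for the centralizer of $x_s$ are locally integrable, then $T$ is integrable at $x$.

We show by induction on $\dim H$ that $\hat\mu_{\mathcal O}$ is locally integrable. Nilpotent elements of $\mathfrak h^*$ vanish on $\mathfrak z$. Thus $\hat\mu_{\mathcal O}=dZ\otimes S$ on $\mathfrak z\oplus V$, where $S$ is the Fourier transform of $\mu_{\mathcal O}$ viewed on $V^*$. If $V=0$, we are done.

Suppose $V\neq0$. The Fourier transform of $1_{\varpi^2E}$ is $\xi\mapsto q^{-2n}\,\widehat{1_E}(\varpi^2\xi)$. So by (F2), $S$ has ratio
$$\theta=q^{\dim\mathcal O-2n}\le q^{d-2n}<q^{-d}.\tag{2}$$
If $X\in V\setminus N$, then $X_s$ is not central, so $\dim Z_H(X_s)<\dim H$. By (D), induction and $(*)$, $S$ is integrable at $X$. Corollary 3 now completes the induction.

By (C) and $(*)$, $\Theta_\pi$ is also given by a locally integrable function.

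Finally, the identity component of the centralizer of a regular semisimple point is a torus, so its nilpotent cone is $\{0\}$. The distribution $\hat\delta$ in the local expansion is then constant. This proves assertion 1. The complement of the regular semisimple set has measure zero, so assertions 2 and 3 follow. ∎

## 3. Complements

Nothing in this section is needed for Theorem 1.

### 3.1. Hypothesis (D) is unnecessary for characters

**Proposition 4.** *Assume only (A) and (B). Let $\Theta$ be an invariant distribution on $G$ with a local expansion at every semisimple point. Then $\Theta$ satisfies assertions 1–3 of Theorem 1.*

*Proof.* As above, it suffices to show that $\Theta$ is integrable at each semisimple $s$. We induct on the dimension of $H=Z_G(s)$, and may assume $V\ne0$.

Let $\hat\delta=dZ\otimes S$ give the expansion at $s$ on $\Lambda\subset\mathfrak h$. For $Y\in\Lambda$, equivariance gives $\exp Y\in H$. Shrink $\Lambda$ so that, for all $Y\in\Lambda$, the element $\exp Y$ lies in the Zariski identity component $H^\circ$ and $\operatorname{Ad}(s\exp Y)-1$ is invertible on $\mathfrak h^\perp$.

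Let $Y\in\Lambda\cap V$ be semisimple and nonzero. As $\exp$ is equivariant and injective, $Y$ and $\exp Y$ have the same centralizer in $H$. Thus $\exp Y$ centralizes a maximal torus of $H^\circ$ and so lies in it. Hence $s'=s\exp Y$ is semisimple. The Lie algebra of $Z_G(s')$ lies in $\mathfrak h$, so
$$\dim Z_G(s')=\dim Z_H(Y)<\dim H.$$
By induction $\Theta$ is integrable at $s'$. Therefore $S$ is integrable at every such $Y$.

Write $S=\sum_jS_j$, where $S_j$ collects the orbits of dimension $j$ and has ratio $q^{j-2n}$. These ratios are distinct, so each $S_j$ is a linear combination of the dilates $E\mapsto S(\varpi^{2k}E)$ with $k\ge0$. Hence $S_j$ is integrable at every nonzero semisimple $Y\in\Lambda\cap V$. By homogeneity and (F1), it is integrable at every point of $V\setminus N$. Apply Corollary 3 to each $S_j$. ∎

### 3.2. Higher integrability

Let $\alpha\ge1$, and let $J$ represent the distribution $S$ in (2). Then $J(\varpi^2X)=q^{\dim\mathcal O}J(X)$, so $|J|^\alpha dX$ has ratio $q^{\alpha\dim\mathcal O-2n}$.

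Run the induction of Section 2, applying Lemma 2 to this measure. It shows that $\hat\mu_{\mathcal O}$ is locally $L^\alpha$ provided that
$$\alpha\dim\mathcal O'<2n_M-d_M$$
for every pair $(M,\mathcal O')$, with $\mathcal O'\neq\{0\}$, that equals $(H,\mathcal O)$ or occurs in its iterated local expansions. Here $n_M$ and $d_M$ are the numbers $n$ and $d$ for $M$.

These are the inequalities underlying [T, Remark 3.4]. They hold for some $\alpha>1$, since $\dim\mathcal O'\le d_M<n_M$.

### 3.3. Other coefficient fields

In [T, Remark 3.2], the coefficients lie in a field in which $q^{2i}\ne1$ for $0<i\le\dim G^{\rm der}$, and distributions are reconstructed by summing geometric series. Positivity is unavailable there, but tori and germs can still be avoided. Assume (F2) and the local expansions over such a field, as that remark does. The inductive step is to recover the distribution $S$ in (2) from $S|_{V\setminus N}$.

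Let $S^{(k)}$ be $S$ multiplied by the indicator of the open and closed invariant set $\{\rho\le q^{-2k}\}$. Put $(Rf)(X)=f(\varpi^2X)$. Then
$$S^{(k+1)}(f)=\theta\,S^{(k)}(Rf).$$
Let $P$ be the monic polynomial with one simple root at each distinct value of $q^{\dim\mathcal O'}$, for $\mathcal O'\subset N$. By (F2), every invariant distribution supported on $N$ kills $P(R)f$. By linear duality, $P(R)f$ is a sum of functions $h\cdot\phi-\phi$ and a test function vanishing on $N$. Hence $S^{(k)}(P(R)f)=0$ for large $k$.

This is a linear recurrence for $S^{(k)}(f)$. It shows that, for large $k$, the sequence is a linear combination of geometric progressions with ratios $q^{\dim\mathcal O+\dim\mathcal O'-2n}$. None of these ratios is $1$, because orbit dimensions are even and less than $n$. Summing each progression by the rule $\sum_{k\ge0}x^k=(1-x)^{-1}$ gives
$$S(f)=(S-S^{(0)})(f)+\sum_{k\ge0}\bigl(S^{(k)}-S^{(k+1)}\bigr)(f).$$
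Every term on the right depends only on $S|_{V\setminus N}$, as required.
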